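\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}

\begin{document}
\title[Left reversible semigroups on weak$^*$ compact sets]{Left reversible semigroups of nonexpansive mappings on weak$^*$ compact convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a left reversible semitopological semigroup of nonexpansive mappings on a weak$^*$ compact convex set with weak$^*$ normal structure has a common fixed point. The mappings need not be weak$^*$ continuous. This solves the problem of extending Lim's theorem of 1974 to dual Banach spaces. We also extend Hsu's fixed point theorem to all left reversible semitopological semigroups and deduce that $WAP(S)$ has a left invariant mean for every such semigroup $S$, which answers a question of Lau and Zhang. An example shows that a left invariant mean on $WAP(S)$ is sufficient for neither fixed point theorem.
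\end{abstract}

\maketitle

\section{Introduction}

Kirk's theorem \cite{Ki1} provides a fixed point for every nonexpansive self-mapping of a weakly compact convex set with normal structure. Its standard extension to semigroups, which covers all commuting families and all groups, is due to T.-C. Lim \cite[Theorem 3]{Li1}.

\begin{theorem}\label{Lim}
Let $S$ be a left reversible semitopological semigroup and let $K$ be a nonempty weakly compact convex subset of a Banach space. If $K$ has normal structure, then every separately continuous nonexpansive action of $S$ on $K$ has a common fixed point.
\end{theorem}

A. T.-M. Lau and W. Takahashi \cite{LaTa1, LaTa2} reached the same conclusion when $RUC(S)$ has a left invariant mean (LIM) or, more generally, a left subinvariant submean.

Kirk's proof works equally well for weak$^*$ compact convex sets with weak$^*$ normal structure. Does Theorem \ref{Lim} hold for these sets too? Its proof minimizes an asymptotic radius, and such a function need not be weak$^*$ lower semicontinuous. For instance, on $\ell^\infty$ the function $\limsup_n\|x-e_n\|$ equals $1$ at the origin and $\frac12$ at each of the points $(0,\dots,0,\frac12,\frac12,\dots)$. In 1980 Lim \cite{Li2} settled the case of $\ell^1$. Later results concern Fourier--Stieltjes algebras of compact groups, the trace class and other spaces with special asymptotic geometry \cite{LaMa, Ra, CaJa}, commuting families \cite{Kh}, or actions with additional properties such as weak$^*$ continuity \cite{LaZh3}; see also the survey \cite{La}. As far as we know, the general question has remained open, even for discrete semigroups. We answer it in the affirmative.

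Our use of supports resembles the method of A. Wi\'snicki \cite{Wi1}. He transports an invariant mean along an orbit to a Radon measure on $K$ and studies its support $K_0$. If the mappings are weakly continuous, then $sK_0=K_0$ for all $s$, and a theorem of Grothendieck makes $K_0$ norm-separable with no countability assumption on $S$. A left reversible semigroup has in general only a submean, but a submean still has a support along each orbit. For continuous mappings this support satisfies $K_0\subset sK_0$. For discontinuous ones the inclusion is replaced by an inequality between distances (Lemma \ref{Exch}). The main new step is to apply this inequality twice to a suitable minimal set. This makes the asymptotic radius constant without any appeal to its semicontinuity.

In the continuous case the same supports, combined with Grothendieck's theorem, remove the metrizability assumption from the Lau--Zhang extension \cite{LaZh1} of Hsu's theorem \cite{Hsu}. It follows that $WAP(S)$ has a LIM whenever $S$ is left reversible, a point recorded as unknown in \cite[Section 3]{LaZh4}. A short example then decides the remaining case of \cite[Open Problem 1]{LaZh4}.

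\section{Preliminaries}

We use real scalars, which is no restriction for the questions considered here. A semitopological semigroup is a semigroup $S$ with a Hausdorff topology in which multiplication is separately continuous. It is left reversible if $\overline{aS}\cap\overline{bS}\neq\emptyset$ for all $a,b\in S$. For $h\in\ell^\infty(S)$ put $l_th(s)=h(ts)$ and $r_th(s)=h(st)$. Let $C(S)$ be the space of bounded continuous functions on $S$. Then $RUC(S)$ consists of those $h\in C(S)$ for which $t\mapsto r_th$ is norm continuous, and $WAP(S)$ of those for which $\{r_th:t\in S\}$ is relatively weakly compact. Both spaces contain the constants and are translation invariant.

Let $X$ be a linear subspace of $\ell^\infty(S)$ containing the constants. A \emph{submean} on $X$ is a monotone, subadditive and positively homogeneous functional $m:X\to\mathbb R$ with $m(c)=c$ for every constant $c$. A linear submean is a mean, and it is a LIM if $m(l_th)=m(h)$ for all $t$ and $h$. We call a submean \emph{left subinvariant on} a set $Y$ of functions if
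\[
m(h)\le m(l_th),\qquad h\in Y,\ t\in S.
\]
The following lemma is essentially known (compare \cite{LaTa2}).

\begin{lemma}\label{Sub}
\textup{(a)} If $S$ is left reversible, then there is a submean on $\ell^\infty(S)$ that is left subinvariant on the bounded lower semicontinuous functions.

\textup{(b)} Every submean on $X$ extends to a submean on $\ell^\infty(S)$.
\end{lemma}

\begin{proof}
(a) The family $\mathcal R$ of nonempty closed right ideals is closed under finite intersections, so $m(h)=\inf_{R\in\mathcal R}\sup_Rh$ is a submean. If $R\in\mathcal R$ and $t\in S$, then $\overline{tR}\in\mathcal R$. For lower semicontinuous $h$ we get $\sup_Rl_th=\sup_{tR}h=\sup_{\overline{tR}}h\ge m(h)$.

(b) Take $h\mapsto\inf\{m(g):g\in X,\ g\ge h\}$.
\end{proof}

An action of $S$ on a nonempty set $K$ is a map $(s,x)\mapsto sx$ with $s(tx)=(st)x$. The maps $s\mapsto sx$ are the orbit maps, and $A\subset K$ is invariant if $sA\subset A$ for all $s$. Given a family $Q$ of seminorms, the action is $Q$-nonexpansive if $p(sx-sy)\le p(x-y)$ for all $p\in Q$, $s\in S$ and $x,y\in K$. We omit $Q$ when it consists of the norm of a Banach space. By $(E,Q)$ we denote a Hausdorff locally convex space whose topology is generated by $Q$.

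A point $x$ of a bounded set $M$ in a Banach space is diametral if $\sup_{y\in M}\|x-y\|=\diam M$. A weak$^*$ compact convex set $K$ has \emph{weak$^*$ normal structure} if each weak$^*$ compact convex $M\subset K$ with $\diam M>0$ has a nondiametral point. Normal structure asks the same of all closed convex subsets and is strictly stronger, as the unit ball of $\ell^1=c_0^*$ shows (see \cite{Li2}). We shall often use the fact that closed balls in a dual space are weak$^*$ closed.

Two classical facts about $WAP(S)$ will be needed. The first is the double limit criterion \cite{Gr}: if $f\in WAP(S)$, then $\lim_n\lim_if(s_nt_i)=\lim_i\lim_nf(s_nt_i)$ whenever both iterated limits exist. The second is a case of a theorem of Granirer and Lau (see \cite[Theorem 1]{GrLa} and \cite[Theorem 2.1]{Wi1}).

\begin{theorem}\label{GL}
If the closed convex hull of $\{r_sf:s\in S\}$ contains a constant function for each $f\in WAP(S)$, then $WAP(S)$ has a LIM.
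\end{theorem}

The result on which \cite{Wi1} rests is the following theorem of Grothendieck (see \cite[Theorem 4.3]{Lin} and \cite[Theorem 2.2]{Wi1}).

\begin{theorem}\label{Rad}
If $\mu$ is a Radon probability measure on a weakly compact subset of a Banach space, then the support of $\mu$ is norm-separable.
\end{theorem}

Since a submean does not give a single measure, we use this theorem through a known topological consequence (compare \cite{JNR} and \cite[Section 3]{Wi2}). A seminorm $p$ \emph{fragments} a compact set $K$ if every nonempty closed subset of $K$ has nonempty relatively open subsets of arbitrarily small $p$-diameter.

\begin{lemma}\label{Frag}
A weakly compact subset of $(E,Q)$, with its weak topology, is fragmented by every $p\in Q$.
\end{lemma}

\begin{proof}
Suppose that all nonempty relatively open subsets of a nonempty weakly compact set $A$ have $p$-diameter greater than $\varepsilon>0$. As $p$ is weakly lower semicontinuous, each such subset $U$ contains the closures of two such subsets $U_0,U_1$ with $p(x-y)>\varepsilon$ for $x\in\overline{U_0}$, $y\in\overline{U_1}$. Iterate this, and let $D=\bigcap_n\bigcup_{w\in\{0,1\}^n}\overline{U_w}$. The natural map $\pi:D\to\{0,1\}^{\mathbb N}$ is continuous and onto, and $p(x-y)>\varepsilon$ whenever $\pi(x)\ne\pi(y)$. By the Hahn--Banach and Riesz theorems, the coin-tossing measure lifts to a Radon probability measure $\mu$ on $D$. All fibres of $\pi$ are $\mu$-null.

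Let $q$ be the canonical map of $E$ into the completion of the normed space $E/\ker p$. By Theorem \ref{Rad}, the image of $\mu$ under $q$ is carried by countably many closed balls of radius $\varepsilon/2$. The preimage of each ball meets at most one fibre of $\pi$. Hence $\mu(D)=0$, a contradiction.
\end{proof}

Likewise, a weak$^*$ compact convex set with the Radon--Nikod\'ym property is fragmented by the norm (see \cite[Theorem 4.2.13]{Bo}).

\section{Fixed point theorems}

We first state the results. The main one is the weak$^*$ counterpart of Theorem \ref{Lim}.

\begin{theorem}\label{Rev}
Every left reversible semitopological semigroup $S$ has the following property:
\begin{enumerate}
\item[$(N_*)$:] If $K$ is a weak$^*$ compact convex set with weak$^*$ normal structure in a dual Banach space, then every nonexpansive action of $S$ on $K$ with weak$^*$ continuous orbit maps has a common fixed point.
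\end{enumerate}
Moreover, the common fixed points form a nonexpansive retract of $K$.
\end{theorem}

The mappings $x\mapsto sx$ are not assumed to be weak$^*$ continuous. The condition on the orbit maps holds for every separately norm continuous action, and it is void if $S$ is discrete. Thus the theorem contains Lim's result for $\ell^1$ and, on passing to the bidual, Theorem \ref{Lim}.

\begin{theorem}\label{RUC}
If $RUC(S)$ has a left subinvariant submean, in particular if it has a LIM, then $S$ has the following property:
\begin{enumerate}
\item[$(N)$:] If $K$ is as in $(N_*)$, then every nonexpansive action of $S$ on $K$ with norm continuous orbit maps has a common fixed point.
\end{enumerate}
Again, the common fixed points form a nonexpansive retract of $K$.
\end{theorem}

This carries the theorems of Lau and Takahashi \cite{LaTa1, LaTa2} over to dual spaces. For weakly continuous mappings, no normal structure is needed.

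\begin{theorem}\label{G}
Every left reversible semitopological semigroup $S$ has the following property:
\begin{enumerate}
\item[$(G)$:] Every weakly separately continuous $Q$-nonexpansive action of $S$ on a weakly compact convex subset of a space $(E,Q)$ has a common fixed point.
\end{enumerate}
The same is true of weak$^*$ separately continuous nonexpansive actions on weak$^*$ compact convex sets with the Radon--Nikod\'ym property.
\end{theorem}

Property $(G)$ was obtained by Hsu \cite{Hsu} for discrete $S$. Lau and Zhang \cite[Theorem 5.4]{LaZh1} treated metrizable $S$ and jointly continuous actions. The corresponding theorems of \cite{Wi1, Wi2} require an invariant mean.

\begin{theorem}\label{WAP}
If $S$ is a left reversible semitopological semigroup, then $WAP(S)$ has a LIM.
\end{theorem}

Let $(F)$ denote property $(G)$ restricted to those actions for which all pointwise weak limits of the mappings $x\mapsto sx$ are weakly continuous. It holds exactly when $WAP(S)$ has a LIM (see \cite[Theorem 3.4]{LaZh1} for separable $S$ and \cite{Wi2} in general). Whether $(F)$ implies $(G)$ is the part of \cite[Open Problem 1]{LaZh4} left undecided in \cite{Wi2}. The answer is negative.

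\begin{theorem}\label{Ex}
There is a countable discrete semigroup $S$ such that $WAP(S)$ has a LIM but $S$ has neither $(G)$ nor $(N)$.
\end{theorem}

The relations between these properties are therefore as follows:
\[
\begin{array}{ccccc}
S\text{ is left reversible}&\Rightarrow&(G)&
\begin{array}{c}\Rightarrow\\[-4pt] \nLeftarrow\end{array}
&(F)\Leftrightarrow WAP(S)\text{ has a LIM}\\
\Downarrow&&&&\\[4pt]
(N_*)&\Rightarrow&(N)&\Leftarrow&RUC(S)\text{ has a LIM.}
\end{array}
\]

We now introduce the supports used in the proofs. Fix a submean $m$ on $\ell^\infty(S)$, and call $A\subset S$ \emph{null} if $m(1_A)=0$. Subsets and finite unions of null sets are null, while $S$ is not. ``For almost all $s$'' will mean ``outside a null set''. If $S$ acts on a compact Hausdorff space $K$ and $y\in K$, put
\[
K_y=\{z\in K:\{s:sy\in U\}\text{ is not null for any neighbourhood }U\text{ of }z\}.
\]
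For $f\in C(K)$ write $f_y(s)=f(sy)$. When $m$ is a mean, $K_y$ is the support of the Radon measure $f\mapsto m(f_y)$ considered in \cite[Lemma 3.5]{Wi1}.

\begin{lemma}\label{Supp}
\textup{(a)} The set $K_y$ is a nonempty compact subset of $\overline{Sy}$. If $U\supset K_y$ is open, then $sy\in U$ for almost all $s$.

\textup{(b)} If the mappings $x\mapsto tx$ are continuous and $m$ is left subinvariant on $\{f_y:f\in C(K)\}$, then $K_y\subset tK_y$ for all $t\in S$.
\end{lemma}

\begin{proof}
(a) Clearly $K_y$ is closed and contained in $\overline{Sy}$. The compact set $K\setminus U$ is covered by finitely many open sets whose preimages under the orbit map are null. This proves the second assertion. Taking $U=\emptyset$ shows that $K_y$ cannot be empty.

(b) Suppose that $z\in K_y\setminus tK_y$. Choose a continuous $f:K\to[0,1]$ equal to $1$ near $z$ and to $0$ near the compact set $tK_y$. Then $m(f_y)>0$. The function $x\mapsto f(tx)$ vanishes near $K_y$, so $f(tsy)=0$ for almost all $s$ by (a). Thus $m(l_tf_y)=0$, contrary to subinvariance.
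\end{proof}

In the next two lemmas we make the following assumption.
\begin{enumerate}
\item[$(A)$:] $S$ acts nonexpansively on a weak$^*$ compact convex set $K$, and $m$ is left subinvariant on the set of functions
\[
h_{v,y,r}(s)=\max\{\|v-sy\|-r,\,0\},\qquad v,y\in K,\ r\ge0.
\]
\end{enumerate}
The sets $K_y$ are taken in the weak$^*$ topology. For $v,y\in K$ define
\[
\psi(v,y)=\inf\{r\in\mathbb R:\|v-sy\|\le r\text{ for almost all }s\}.
\]
This function is nonnegative and convex in $v$, and
\begin{equation}\label{sand}
\sup_{z\in K_y}\|v-z\|\le\psi(v,y)\le\sup_{s\in S}\|v-sy\|.
\end{equation}
The first inequality holds because $\{z\in K:\|v-z\|>r\}$ is relatively weak$^*$ open.

For a nonempty set $A\subset K$, let $H(A)$ be the smallest convex invariant set containing $A$. No closure is taken here, since the weak$^*$ closure of an invariant set need not be invariant. Let
\[
\Gamma(A)=\overline{\co}^{\,w^*}\bigcup_{y\in H(A)}K_y .
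\]
This is a nonempty weak$^*$ compact convex subset of $K$, and $\Gamma(A)\subset\Gamma(B)$ whenever $A\subset H(B)$. Finally, put $d(A,B)=\sup\{\|a-b\|:a\in A,\ b\in B\}$.

\begin{lemma}\label{Exch}
Assume $(A)$. Let $A,B\subset K$ be nonempty and suppose that $\psi(v,y)\le r$ for all $v\in A$ and $y\in H(B)$. Then the same inequality holds for all $v\in H(A)$ and $y\in H(B)$, and
\[
d(H(A),\Gamma(B))\le r.
\]
\end{lemma}

\begin{proof}
For $c\ge0$ and $\varepsilon>0$, the set $Z=\{s:\|v-sy\|>c+\varepsilon\}$ satisfies
\[
\varepsilon1_Z\le h_{v,y,c}\le\varepsilon+(\diam K)1_Z .
\]
Hence $\psi(v,y)\le c$ if and only if $m(h_{v,y,c})=0$. By nonexpansiveness $l_th_{tv,y,c}\le h_{v,y,c}$, and so
\[
m(h_{tv,y,c})\le m(l_th_{tv,y,c})\le m(h_{v,y,c}).
\]
It follows that $\psi(tv,y)\le\psi(v,y)$ for all $t\in S$ and $v,y\in K$. Therefore the set $\{v\in K:\psi(v,y)\le r\text{ for all }y\in H(B)\}$ is convex and invariant, and it contains $H(A)$.

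If $v\in H(A)$, then by \eqref{sand} the closed ball of radius $r$ about $v$ contains $K_y$ for every $y\in H(B)$. Being convex and weak$^*$ closed, it contains $\Gamma(B)$.
\end{proof}

The next lemma is the core of the argument. Sets that are minimal with respect to containing limit points of orbits were used by Kirk \cite{Ki2} and Xu \cite{Xu} for mappings of asymptotically nonexpansive type on weakly compact sets, where the asymptotic radius is lower semicontinuous. Here two applications of Lemma \ref{Exch} take the place of semicontinuity.

\begin{lemma}\label{Core}
Assume $(A)$. There exist a nonempty convex invariant set $H\subset K$, a number $\rho\ge0$ and a net $(u_i)$ in $H$ which converges weak$^*$ to a point of $H$ and satisfies
\[
\lim_i\|v-u_i\|=\rho\qquad\text{for every }v\in H.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the family of nonempty weak$^*$ compact convex sets $B\subset K$ with $\Gamma(B)\subset B$. It contains $K$. By compactness and the monotonicity of $\Gamma$, it contains the intersection of each of its chains. Choose a minimal $B\in\mathcal B$. Since $\Gamma(B)\in\mathcal B$, we have $\Gamma(B)=B$. Put
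\[
H=H(B),\qquad\rho=d(B,H),\qquad\varphi(v)=\sup_{y\in H}\psi(v,y).
\]
We show that
\begin{equation}\label{const}
\varphi(v)=\rho\qquad\text{for every }v\in H.
\end{equation}
By \eqref{sand}, $\varphi\le\rho$ on $B$, and then on $H$ by Lemma \ref{Exch}. For the converse, fix $v\in H$, let $r=\varphi(v)$, and consider the weak$^*$ compact convex set
\[
B'=\{b\in B:\|b-y\|\le r\text{ for all }y\in H\}.
\]

\emph{Claim. If $\emptyset\ne A\subset H$ and $\varphi\le r$ on $A$, then $\Gamma(A)\subset B'$.}

Indeed, Lemma \ref{Exch} and the equality $\Gamma(B)=B$ give $d(H(A),B)\le r$. As $H(A)$ is invariant, \eqref{sand} yields $\psi(b,y)\le r$ for all $b\in B$ and $y\in H(A)$. We may thus apply Lemma \ref{Exch} again, with $A$ and $B$ interchanged, and obtain $d(H,\Gamma(A))\le r$. Since also $\Gamma(A)\subset\Gamma(B)=B$, the claim follows.

With $A=\{v\}$, the claim shows that $B'$ is nonempty. By \eqref{sand} we have $\varphi\le r$ on $B'$, so the claim with $A=B'$ shows that $B'\in\mathcal B$. Hence $B'=B$, that is, $\rho\le r$. This proves \eqref{const}.

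Now let $F=\{v_1,\dots,v_n\}\subset H$, let $\varepsilon>0$, and let $V$ be a weak$^*$ open neighbourhood of $0$. Put $\bar v=\frac1n\sum_jv_j\in H$ and $\delta=\varepsilon/(2n)$. By \eqref{const} there is $y\in H$ such that $\{s:\|\bar v-sy\|>\rho-\delta\}$ is not null. By \eqref{const} and Lemma \ref{Supp}(a), for almost all $s$ we have $\max_j\|v_j-sy\|\le\rho+\delta$ and $sy\in K_y+V\subset B+V$. So some point $u=sy\in H$ satisfies all these conditions. For each $j$,
\[
\|v_j-u\|\ge n\|\bar v-u\|-\sum_{k\ne j}\|v_k-u\|\ge\rho-(2n-1)\delta .
\]
We have found $u=u_{F,\varepsilon,V}\in H\cap(B+V)$ with $|\,\|w-u\|-\rho\,|\le\varepsilon$ for all $w\in F$. Direct the triples $(F,\varepsilon,V)$ in the natural way and take a weak$^*$ convergent subnet. Its limit lies in the weak$^*$ closure of $B+V$ for every $V$, and hence in $B\subset H$.
\end{proof}

It remains to produce a diametral set that is weak$^*$ compact. We adapt the construction of diametral sequences due to Brodski\u{\i} and Mil'man \cite{BrMi} (see also \cite{Li1}). It is essential that the limit of the net belongs to $H$, as the convex hull of the unit vectors of $\ell^1$ shows.

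\begin{lemma}\label{Diam}
Let $H$ be a convex subset of a weak$^*$ compact convex set $K$, and let $\rho>0$. Suppose that a net $(u_i)$ in $H$ converges weak$^*$ to $b\in H$ and that $\lim_i\|v-u_i\|=\rho$ for every $v\in H$. Then $K$ does not have weak$^*$ normal structure.
\end{lemma}

\begin{proof}
We construct points $x_1=b,x_2,\dots$ of $H$ and weak$^*$ closed convex weak$^*$ neighbourhoods $V_1\supset V_2\supset\cdots$ of $0$ such that, with $P_n=\co\{x_1,\dots,x_n\}$,
\begin{enumerate}
\item[(i)] $x_{n+1}\in b+V_n$;
\item[(ii)] $\|x_{n+1}-x_j\|\le\rho$ for $j\le n$;
\item[(iii)] $\|x_{n+1}-z\|>(1-\frac1n)\rho$ for $z\in P_n+V_{n+1}$.
\end{enumerate}
Let $V_1$ be the whole space, and suppose that $x_1,\dots,x_n$ and $V_1,\dots,V_n$ have been chosen. Put $c=\frac1n\sum_{j\le n}x_j$, so that $\|c-x_j\|\le(1-\frac1n)\rho$ for $j\le n$. Take $0<\eta<\frac1{3n}$ with $\eta(c-b)\in\frac12V_n$. The $1$-Lipschitz functions $v\mapsto\|v-u_i\|$ converge to $\rho$ uniformly on the norm compact set $P_n$. Hence some $u=u_i$ satisfies $u-b\in\frac12V_n$ and
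\[
|\,\|v-u\|-\rho\,|\le\eta\rho/n,\qquad v\in P_n.
\]
Define $x_{n+1}=(1-\eta)u+\eta c$. Then (i) holds, and (ii) follows from
\[
\|x_{n+1}-x_j\|\le(1-\eta)\Big(\rho+\frac{\eta\rho}n\Big)+\eta\Big(1-\frac1n\Big)\rho\le\rho .
\]
Further, $\|x_{n+1}-u\|=\eta\|c-u\|\le2\eta\rho$, whence
\[
\|x_{n+1}-v\|\ge(1-3\eta)\rho>\Big(1-\frac1n\Big)\rho,\qquad v\in P_n.
\]
Thus the compact set $P_n$ misses the weak$^*$ closed ball of radius $(1-\frac1n)\rho$ about $x_{n+1}$. Any sufficiently small $V_{n+1}\subset V_n$ then satisfies (iii).

Let $M=\overline{\co}^{\,w^*}\{x_n:n\ge1\}\subset K$. By (ii), $\diam M\le\rho$. Fix $z\in M$ and write it as the weak$^*$ limit of a net of finite convex combinations $z_\alpha=\sum_k\lambda_k^\alpha x_k$. After passing to a subnet, $\lambda_k=\lim_\alpha\lambda_k^\alpha$ exists for each $k$. Then $\sum_k\lambda_k\le1$, so $\lambda_k\to0$.

The set $P_n+V_{n+1}$ is convex and weak$^*$ closed. Since $b\in P_n$, it follows from (i) that this set contains every $x_k$ with $k\ne n+1$. Therefore, if $\lambda_{n+1}<1$,
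\[
z'=\frac{z-\lambda_{n+1}x_{n+1}}{1-\lambda_{n+1}}
=w^*\text{-}\lim_\alpha\frac{z_\alpha-\lambda^\alpha_{n+1}x_{n+1}}{1-\lambda^\alpha_{n+1}}\in P_n+V_{n+1}.
\]
By (iii),
\[
\|z-x_{n+1}\|=(1-\lambda_{n+1})\|z'-x_{n+1}\|\ge(1-\lambda_{n+1})\Big(1-\frac1n\Big)\rho,
\]
and the right-hand side tends to $\rho$. Thus $\diam M=\rho$ and all points of $M$ are diametral.
\end{proof}

We arrive at two general fixed point theorems. The retraction in the first one is obtained by Bruck's argument \cite[Theorem 3]{Br}.

\begin{theorem}\label{Main}
Assume $(A)$. If $K$ has weak$^*$ normal structure, then the set of common fixed points of $S$ is a nonempty nonexpansive retract of $K$.
\end{theorem}

\begin{proof}
Take $H$, $\rho$ and $(u_i)$ from Lemma \ref{Core}. By Lemma \ref{Diam}, $\rho=0$. Hence $(u_i)$ converges in norm to each point of $H$, and the invariant set $H$ is a singleton. The same argument gives a common fixed point in every nonempty weak$^*$ compact convex invariant subset of $K$.

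Let $\mathcal N$ be the set of nonexpansive mappings $T:K\to K$ that fix each common fixed point of $S$. It is nonempty, convex, compact for pointwise weak$^*$ convergence, and stable under $T\mapsto sT$ for $s\in S$. Let $J$ be a minimal subset of $\mathcal N$ with these four properties. For $x\in K$, the set $\{Tx:T\in J\}$ is weak$^*$ compact, convex and invariant, so it contains a common fixed point $z$. The set $\{T\in J:Tx=z\}$ has the four properties and therefore equals $J$. As $x$ was arbitrary, any $T\in J$ is the required retraction.
\end{proof}

The second theorem extends \cite[Theorem 3.6]{Wi1} from means to submeans. Sets $L$ with $L\subset sL$ appear already in \cite{LaZh2}, and the last paragraph of the proof is DeMarr's argument \cite{De}.

\begin{theorem}\label{Main2}
Let $K$ be a compact convex subset of a Hausdorff locally convex space. Let $Q$ be a family of lower semicontinuous seminorms which separates the points of $K$, and suppose that each $p\in Q$ fragments $K$. If $S$ acts on $K$ by continuous $Q$-nonexpansive mappings and $m$ is left subinvariant on $\{f_y:f\in C(K),\ y\in K\}$, then $S$ has a common fixed point in $K$.
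\end{theorem}

\begin{proof}
Let $C\subset K$ be a minimal nonempty compact convex invariant set. Consider the nonempty compact sets $L\subset C$ with $L\subset tL$ for all $t\in S$. By Lemma \ref{Supp}, $K_y$ is such a set for $y\in C$. So is the intersection of a chain $(L_\alpha)$ of such sets: if $z\in\bigcap_\alpha L_\alpha$, then the sets $\{x\in L_\alpha:tx=z\}$ form a chain of nonempty compact sets. Let $L$ be a minimal one.

Fix $p\in Q$ and $\varepsilon>0$. Let $L'$ be the set of those $z\in L$ that are limits of nets $(z_\alpha)$ in $L$ with $p(z_\alpha-z)>\varepsilon$. Given such a net and $t\in S$, write $z_\alpha=tx_\alpha$ with $x_\alpha\in L$, and pass to a subnet with $x_\alpha\to x\in L$. Then $tx=z$ and $p(x_\alpha-x)\ge p(z_\alpha-z)>\varepsilon$, so $x\in L'$. Thus $L'\subset tL'$, and $\overline{L'}\subset t\overline{L'}$ because the latter set is compact.

On the other hand, $L$ has a nonempty relatively open subset of $p$-diameter at most $\varepsilon$, and $\overline{L'}$ misses it. Minimality forces $L'=\emptyset$. Hence each $z\in L$ has a neighbourhood in $L$ on which $p(\,\cdot-z)\le\varepsilon$. By compactness, $L$ is totally bounded with respect to $p$.

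The function $R(v)=\sup_{z\in L}p(v-z)$ is convex and lower semicontinuous, and $R(tv)\le R(v)$ because $L\subset tL$. By the minimality of $C$ it is constant on $C$. Its value is $\sup_{v\in L}R(v)$, which is the $p$-diameter $\Delta$ of $L$. If $\Delta>0$, take a $\Delta/2$-net $z_1,\dots,z_n$ in $L$. Then $R(\frac1n\sum_jz_j)\le\Delta-\Delta/(2n)$, which is impossible. So $\Delta=0$ for every $p\in Q$, and $L$ is a singleton. Its point is fixed because $L\subset tL$.
\end{proof}

We can now prove the results announced at the start of the section.

\begin{proof}[Proof of Theorem \ref{Rev}]
The orbit maps are weak$^*$ continuous and the norm is weak$^*$ lower semicontinuous, so the functions $h_{v,y,r}$ are lower semicontinuous on $S$. Thus $(A)$ holds for the submean of Lemma \ref{Sub}(a), and Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RUC}]
Extend the given submean to $\ell^\infty(S)$ by Lemma \ref{Sub}(b). Each function $h=h_{v,y,r}$ is continuous, and
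\[
\|r_th-r_{t'}h\|_\infty\le\sup_{s\in S}\|sty-st'y\|\le\|ty-t'y\|.
\]
Hence $h\in RUC(S)$, so $(A)$ holds and Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G}]
Give $K$ the weak or the weak$^*$ topology, as appropriate. The functions $f_y$ are continuous on $S$, so the submean of Lemma \ref{Sub}(a) is left subinvariant on them. The seminorms fragment $K$ by Lemma \ref{Frag} or by the remark following it. Now use Theorem \ref{Main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WAP}]
We use the standard action by right translations, as in \cite{LaZh2, Wi1}. For $f\in WAP(S)$, the closed convex hull $K$ of $\{r_sf:s\in S\}$ is weakly compact in $C(S)$, so its weak topology is that of pointwise convergence. Hence $(s,g)\mapsto r_sg$ is a weakly separately continuous nonexpansive action on $K$. Theorem \ref{G} gives $g\in K$ with $g(ts)=g(t)$ for all $s,t\in S$. Being continuous, $g$ has the value $g(t)$ throughout $\overline{tS}$. Any two of these sets meet, so $g$ is constant. Theorem \ref{GL} completes the proof.
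\end{proof}

\begin{proof}[Proof of Theorem \ref{Ex}]
Let $K=\{x\in\ell^2:x\ge0,\ \|x\|\le1\}$, a weakly compact convex set with normal structure. Let $e_1,e_2,\dots$ be the unit vectors and let $e_0=0$. Define self-mappings of $K$ by
\[
c_i(x)=e_i\quad(i\ge0),\qquad a_{n,j}(x)=\max\{x_1,\dots,x_n\}\,e_j\quad(n,j\ge1).
\]
They are nonexpansive and weakly continuous. The set $S$ of all these mappings is a semigroup under composition, since $c_is=c_i$ for $s\in S$ and
\[
a_{n,j}c_i=\begin{cases}c_j,&1\le i\le n,\\ c_0,&\text{otherwise,}\end{cases}
\qquad
a_{n,j}a_{k,i}=\begin{cases}a_{k,j},&i\le n,\\ c_0,&i>n.\end{cases}
\]
The mappings $c_0$ and $c_1$ have no common fixed point, so the discrete semigroup $S$ fails $(G)$ and $(N)$. If $f\in WAP(S)$ and $j\ge1$, the double limit criterion gives
\[
f(c_0)=\lim_n\lim_if(a_{n,j}c_i)=\lim_i\lim_nf(a_{n,j}c_i)=f(c_j).
\]
For each $s\in S$ the product $sc_0$ is one of the $c_i$, so $l_sf(c_0)=f(c_0)$. Thus evaluation at $c_0$ is a LIM on $WAP(S)$.
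\end{proof}

Theorem \ref{Rev} also applies to dual spaces without the Radon--Nikod\'ym property. Let $E$ be separable and let $(y_n)$ be dense in its unit ball. The formula $|x|^2=\|x\|^2+\sum_n2^{-n}x(y_n)^2$ defines an equivalent dual norm on $E^*$. This norm is uniformly convex in every direction and therefore has normal structure \cite{Zi}. Hence the dual of every separable Banach space has an equivalent dual norm for which the conclusion of Theorem \ref{Rev} holds on all nonempty weak$^*$ compact convex sets.

Weak$^*$ normal structure cannot simply be omitted from Theorem \ref{Rev}, even for a single affine isometry \cite{Li2}. We do not decide whether it can be replaced by the fixed point property for single nonexpansive mappings on all weak$^*$ compact convex subsets of $K$. This is a weak$^*$ version of a question of Bruck \cite[Remark 3]{Br}; see \cite{Bor} for recent progress on the latter.

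\end{document}
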